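# Violet⁺: A Complete Logic for Information Security via Possibilistic Conditional Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Violet is a separation logic in which separation means possibilistic independence. Its adequacy theorem says that a program satisfies noninterference with declassification exactly when certain triples are *valid*. It does not say that these triples can be *proved*. We show that sometimes they cannot, even for programs that always terminate, and even if auxiliary values may be recorded in the log.

We then give a proof system, Violet⁺, that derives every valid triple, for all programs, assertions and permissions, relative to entailment between assertions. Security thereby becomes equivalent to derivability. We prove the same equivalence for termination-sensitive noninterference and for bounded deducibility with an arbitrary bound. A locality theorem removes the quantification over frames from every triple whose precondition needs permission on only finitely many variables.

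## 1 Introduction

A logic for information flow should be able to state a security policy and to prove it of every program that obeys it. Ascari, D'Osualdo, Garg and Oliveira da Costa [1] address the first task with Violet, a separation logic built on Sutherland's non-deducibility [2]. Its separating conjunction expresses independence, and its partitioning modality expresses conditioning. Their adequacy theorem characterizes termination-insensitive noninterference with declassification (TINI) by the validity of a family of triples. They also give sound rules and apply them to examples. Their results leave open whether the rules suffice for every secure program.

**Problem and Main Ideas.** We ask whether validity can be replaced by derivability in the adequacy theorem and, more generally, whether all valid triples can be derived.

For the rules of [1] the answer is no. They cannot combine two branches that reach the same state, and they cannot always tell which branches terminate. We repair both defects with an assertion for "no outcome" and a rule that merges overlapping branches.

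Frames pose a further difficulty. A Violet triple must preserve every independent frame, and its postcondition may be witnessed differently for each one. Complete logics over sets of states [4, 5] have no such requirement. With it, a valid triple for $c_1;c_2$ may have no intermediate assertion at all (Example 4.6), so the usual completeness argument fails. We construct a single frame that tests all sets of initial states at once. It turns validity into a condition on individual runs, which one further rule can establish.

**Summary of Contributions.**

1. *Completeness.* Violet⁺ derives exactly the valid triples (Theorem 4.3).
2. *Locality.* Only one of its rules quantifies over frames. We characterize what the other rules derive. This includes every valid triple whose precondition needs finitely many variables (Theorem 4.5).
3. *Adequacy for derivations.* A program satisfies TINI if and only if its triples are derivable (Theorem 5.2). We also treat termination sensitivity and give an exact encoding of bounded deducibility (Theorems 5.3 and 5.4), both left as future work in [1].
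4. *Incompleteness.* Theorem 5.2 is false for the original rules (Theorem 6.1).

Completeness is relative in the sense of Cook [3]: derivations may use any valid entailment between assertions. As in [1], assertions are semantic and rules may have set-indexed families of premises. We do not axiomatize entailment. The proofs are in the appendices and have not been mechanized.

## 2 Key Ideas

An assertion describes a set of possible states. The atom $E\mapsto X$ says that the possible values of $E$ are exactly $X$, and $\lceil\varphi\rceil$ says that $\varphi$ holds in every possible state. The modality $\bigoplus_v P_v$ splits the states into disjoint parts satisfying the $P_v$.

### 2.1 Branches That Meet

Consider a program with no output:

```
def forget:
  x := rnd({0,1});
  if x then x := 0 else x := 0
```

To handle the conditional, Violet splits on `x`. It can reassemble the cases only if some expression still distinguishes them afterwards, and here none does. Our rule merge gives up the distinction. If case $v$ ends with $E\mapsto Y_v$, then all cases together end with $E\mapsto\bigcup_v Y_v$. Using the same expression $E$ in all cases keeps the result independent of the frame.

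### 2.2 Branches That Survive

It is suggested in [1] that cases can be kept apart by writing them to the log. This does not help with the next program, where `bit` is 1 if the secret input is 1 and is 0 otherwise.

```
def check:
  y := rnd({0,1});
  if y = bit then skip else (while y = 2 do skip);
  log!(low, y)
```

The program is secure because both outputs are always possible. To prove this, one must know that the second branch terminates. Violet's termination condition concerns all states, including the unreachable ones with $y=2$, so it fails here. We use triples that promise an outcome unless the postcondition explicitly allows none.

### 2.3 Frames That Test Everything

A precondition usually describes many sets of states. A frame can use a copy of each such set, labelled in variables that the program ignores. A postcondition independent of the label must describe the images of all these sets simultaneously. Hence each of its events must be reachable from *every* state of *some* event of the precondition. Together with a safety condition, this is also sufficient.

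## 3 The Possibilistic Model

We recall the model of [1], keeping only its valid resources.

**Programming Language.** There are a countably infinite set $\mathrm{Var}$ of variables and a countable set $\mathrm{Val}\supseteq\mathbb Z$ of values. A state consists of a store and a *log*, which is a finite sequence of values. The variables and the log are its *components*. Commands are

$$c ::= \mathsf{skip}\mid x:=e\mid x:=\mathsf{rnd}(X)\mid \mathsf{log!}(e)\mid c;c\mid \mathsf{if}\ e\ \mathsf{then}\ c\ \mathsf{else}\ c\mid \mathsf{repeat}\ e:c\mid \mathsf{while}\ e\ \mathsf{do}\ c .$$

An expression $e$ is total and reads finitely many variables and possibly the log. The value 0 is false and all other values are true. The command $\mathsf{rnd}(X)$ chooses any element of $X$. The command $\mathsf{log!}(e)$ appends to the log, and nothing else changes it. We write $n(v)$ for the number of iterations of $\mathsf{repeat}\ v:c$.

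A *run* is a terminating execution, and $[\![c]\!]S$ is the set of final states of runs from $S$. An evaluation context $K$ is an assignment, $\mathsf{log!}$, $\mathsf{if}$ or $\mathsf{repeat}$ with a hole for its expression.

**Resources.** A *permission map* $p$ sends components to $[0,1]$. The map $\mathbf 1$ is constantly 1, and $\mathbf 1_y$ is 1 on $y$ and 0 elsewhere. A set of states is *$p$-closed* if, along with $s$, it contains every $s'$ such that:

- $s'$ agrees with $s$ on the variables of positive permission;
- the log of $s'$ equals that of $s$ if $p(\mathrm{log})>0$, and has it as a prefix if $p(\mathrm{log})=0$.

A $p$-closed set is $q$-closed for all $q\ge p$.

A *resource* is a pair $(\mathcal A,p)$, where $\mathcal A$ is a nonempty family of disjoint, nonempty, $p$-closed sets called *events*. We have $(\mathcal A,p)\preceq(\mathcal B,q)$ if $p\le q$, every event of $\mathcal B$ lies in an event of $\mathcal A$, and every event of $\mathcal A$ contains an event of $\mathcal B$. The product

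$$(\mathcal A,p)\cdot(\mathcal B,q)=(\{A\cap B\mid A\in\mathcal A,\ B\in\mathcal B\},\ p+q)$$

is defined when $p+q\le\mathbf 1$ and all the intersections are nonempty. It is monotone and lies above both factors. Its unit $\varepsilon$ has permission 0 and one event containing all states. For $S\ne\emptyset$, the resource $d(S)=(\{\{s\}\mid s\in S\},\mathbf 1)$ is maximal.

**Assertions.** An assertion is an upward-closed set of resources, its *models*. Entailment $\vdash$ is inclusion, and $\wedge,\vee,\exists$ are intersection and union. We write ${\uparrow}a$ for the set of resources above $a$. For any function $E$ on states and any nonempty set $X$, a resource $a=(\mathcal A,p)$ satisfies:

- $E\mapsto X$ if $E$ is constant on each event and $E(\bigcup\mathcal A)=X$;
- $\lceil\varphi\rceil$ if $\varphi$ holds throughout $\bigcup\mathcal A$;
- $P@q$ if $a\models P$ and $p\ge q$;
- $P*Q$ if $a\succeq b_1\cdot b_2$ for some $b_1\models P$ and $b_2\models Q$;
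- $\bigoplus_{v\in X}P_v$ if $a\succeq(\bigcup_v\mathcal A_v,p)$ for some $(\mathcal A_v,p)\models P_v$ whose sets $\bigcup\mathcal A_v$ are pairwise disjoint.

Let $\mathsf{own}(E)=\exists X\ne\emptyset.\ E\mapsto X$ and $\mathsf{Full}=\mathsf{own}(\mathrm{id})@\mathbf 1$. The models of $\mathsf{Full}$ are the resources $d(S)$.

**Triples.** A *frame* is a resource $f=(\mathcal F,r)$. We say that $(\mathcal A,p)$ *describes $S$ under $f$* if

$$p+r\le\mathbf 1,\qquad S\subseteq\textstyle\bigcup\mathcal A\cap\bigcup\mathcal F,\qquad S\cap A\cap F\ne\emptyset\quad(A\in\mathcal A,\ F\in\mathcal F).\tag{1}$$

In that case $(\mathcal A,\mathbf 1-r)$ also describes $S$ under $f$, and so does every resource below $(\mathcal A,p)$.

Violet's triple $\{P\}\,c\,\{Q\}$ is valid if, whenever a model of $P$ describes $S$ under $f$ and $[\![c]\!]S\neq\emptyset$, some model of $Q$ describes $[\![c]\!]S$ under $f$.

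## 4 A Complete Logic for Possibilistic Conditional Independence

**The Null Outcome.** We allow assertions to have one extra model, written $\emptyset$, which is incomparable with every resource. An assertion without this model is *proper*. The assertion $\mathbf 0$ has no other model. We extend the connectives as follows.

- $E\mapsto\emptyset$ is $\mathbf 0$.
- For proper $R$, the assertions $P@q$ and $P*R$ have the null model exactly when $P$ does.
- In $\bigoplus_vP_v$, any part whose assertion has the null model may be omitted. Omitting all parts gives the null model.

**Definition 4.1 (Validity).** Write $S\models_fP$ if either $S=\emptyset$ and $\emptyset\models P$, or some model of $P$ describes $S$ under $f$. The triple $[P]\,c\,[Q]$ is *valid* if $S\models_fP$ implies $[\![c]\!]S\models_fQ$ for all $S$ and $f$.

For proper $P$ and $Q$, Violet's triple $\{P\}\,c\,\{Q\}$ is exactly $[P]\,c\,[Q\vee\mathbf 0]$. We use it as an abbreviation from now on.

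We also need a variant in which frames see more. For a nonempty set $G$ of *ghost values*, let $S$ and the events of $f$ be subsets of $\mathrm{State}\times G$. The events of $f$ must be $r$-closed for each fixed ghost value. Commands leave the ghost unchanged, and expressions and models of assertions ignore it. Definition 4.1 then defines *$G$-validity*. Validity is the case $|G|=1$.

**Rules.** The first group of rules consists of versions of those of [1]. The assertion $R$ in frame is proper.

$$\frac{P\vdash P'\quad[P']\,c\,[Q']\quad Q'\vdash Q}{[P]\,c\,[Q]}\ \text{cons}\qquad\frac{\forall i.\ [P_i]\,c\,[Q]}{[\exists i.P_i]\,c\,[Q]}\ \text{exists}\qquad\frac{[P]\,c\,[Q]}{[P*R]\,c\,[Q*R]}\ \text{frame}$$

$$\frac{P\vdash\lceil e=v\rceil\quad[P]\,K[v]\,[Q]}{[P]\,K[e]\,[Q]}\ \text{bind}\qquad\frac{[P]\,c_1\,[R]\quad[R]\,c_2\,[Q]}{[P]\,c_1;c_2\,[Q]}\ \text{seq}\qquad\frac{}{[P]\,\mathsf{skip}\,[P]}\ \text{skip}$$

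$$\frac{[P]\,c_i\,[Q]\quad(i=0\text{ if }v=0,\text{ else }i=1)}{[P]\ \mathsf{if}\ v\ \mathsf{then}\ c_1\ \mathsf{else}\ c_0\ [Q]}\ \text{if}\qquad\frac{\forall k<n(v).\ [P_k]\,c\,[P_{k+1}]}{[P_0]\ \mathsf{repeat}\ v:c\ [P_{n(v)}]}\ \text{repeat}$$

There are three axioms for atomic commands:

$$[\mathsf{True}@\mathbf 1_x]\ x:=v\ [\lceil x=v\rceil@\mathbf 1_x]\qquad[\mathsf{True}@\mathbf 1_x]\ x:=\mathsf{rnd}(X)\ [(x\mapsto X)@\mathbf 1_x]$$

$$[\lceil\mathrm{log}=\tau\rceil@\mathbf 1_{\mathrm{log}}]\ \mathsf{log!}(v)\ [\lceil\mathrm{log}=\tau v\rceil@\mathbf 1_{\mathrm{log}}]$$

The second group tracks outcomes exactly.

$$\frac{}{[\mathbf 0]\,c\,[\mathbf 0]}\ \text{null}\qquad\frac{\forall v\in X.\ [P_v]\,c\,[(E\mapsto Y_v)@p]}{[\bigoplus_{v\in X}P_v]\,c\,[(E\mapsto\bigcup_vY_v)@p]}\ \text{merge}$$

$$\frac{\forall n\in\mathbb N.\quad\begin{array}{lll}I_n\vdash T_n\oplus D_n&T_n\vdash\lceil e\ne0\rceil\vee\mathbf 0&[T_n]\,c\,[I_{n+1}]\\ D_n\vdash\lceil e=0\rceil\vee\mathbf 0&D_n\vdash(E\mapsto Y_n)@p\end{array}}{[I_0]\ \mathsf{while}\ e\ \mathsf{do}\ c\ [(E\mapsto\bigcup_nY_n)@p]}\ \text{while}$$

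The rules so far form the *core*. Violet⁺ has two more. Let $Z_p$ be the tuple of components on which $p<1$.

$$\frac{\begin{array}{c}P\vdash\lceil\varphi\rceil@p\qquad Q\text{ is }\mathbf 0\text{ or }{\uparrow}(\mathcal B,p)\qquad[P\wedge\mathsf{Full}]\,c\,[Q]\\ \forall z.\ \{\lceil\varphi\wedge Z_p=z\rceil\wedge\mathsf{Full}\}\,c\,\{\lceil Z_p=z\rceil\}\end{array}}{[P]\,c\,[Q]}\ \text{borrow}$$

$$\frac{P\text{ proper}\qquad\forall R\text{ proper}.\ [(P*R)\wedge\mathsf{Full}]\,c\,[Q*R]}{[P]\,c\,[Q]}\ \text{cancel}$$

Rule borrow allows a proof of a precise postcondition to assume ownership of the whole state. In return, the program must restore every component on which $p$ grants less than full permission. Rule cancel is a converse of frame, and is the only rule that quantifies over frames.

**Theorem 4.2 (Soundness).** Every rule preserves validity. Every rule except cancel preserves $G$-validity, for every $G$.

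**Theorem 4.3 (Completeness).** For every command $c$ and all assertions $P$ and $Q$, the triple $[P]\,c\,[Q]$ is valid if and only if it is derivable in Violet⁺. In particular, every valid Violet triple is derivable.

**Locality.** Rule cancel restates much of the definition of validity, so it matters how much can be proved without it. The next theorem gives the exact answer.

**Definition 4.4.** A resource $(\mathcal A,p)$ is *local for $c$ and $Q$* in either of two cases. In the first, there is no run from $\bigcup\mathcal A$ and $\emptyset\models Q$. In the second, there is a model $(\mathcal B,p)$ of $Q$ such that:

- **(L1)** every run from a state $s\in\bigcup\mathcal A$ ends in a state $s'\in\bigcup\mathcal B$ with $Z_p(s')=Z_p(s)$;
- **(L2)** for every $B\in\mathcal B$ there is $A\in\mathcal A$ such that every state of $A$ has a run into $B$.

A proper assertion is *finitary* if each of its models lies above a model whose permission map has finite support. Examples are the assertions built with $*$ and $\exists$ from atoms $(E\mapsto X)@p$, where $X\neq\emptyset$, $p$ has finite support, and the level sets of $E$ are $p$-closed.

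**Theorem 4.5 (Locality).** For proper $P$, the following are equivalent:

- (a) $[P]\,c\,[Q]$ is derivable without cancel;
- (b) $[P]\,c\,[Q]$ is $G$-valid for every $G$;
- (c) every model of $P$ is local for $c$ and $Q$.

If $P$ is finitary, they are also equivalent to:

- (d) $[P]\,c\,[Q]$ is valid.

**Example 4.6 (No intermediate assertion).** Let $p=\mathbf 1_x+\mathbf 1_y$, $P=\lceil x\in\mathbb Z_3\rceil@p$, $Q=x\mapsto\mathbb Z_3$, and

$$c\ =\ y:=\mathsf{rnd}(\{0,1\});\ x:=(x+y)\bmod 3;\ y:=0 .$$

Two executions of $c$ can take any residue to any other, so $[P]\,c;c\,[Q]$ is valid by Theorem 4.5.

Suppose that $[P]\,c\,[R]$ and $[R]\,c\,[Q]$ were both valid. Then $R$ has a model $(\mathcal M,p)$ whose events are each reachable from every state with $x\in\mathbb Z_3$. These events ignore all other variables. So each contains at least two of the three configurations with $x\in\mathbb Z_3$, $y=0$ and empty log. Hence there is only one event, and by (L1) it contains all three.

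Now apply (L2) to $[{\uparrow}(\mathcal M,p)]\,c\,[Q]$. It gives a run of $c$ from $x=0$ to $x=2$, which is impossible.

**Example 4.7 (Rule cancel is not redundant).** The triple $\{\lceil\mathrm{log}=[\,]\rceil@\mathbf 1\}\ \mathsf{skip}\ \{\mathsf{own}(x)\}$ is valid. Indeed, an event of a compatible frame is $0$-closed and contains a state with empty log, so it contains all states. The frame is therefore $\varepsilon$, and $d(S)$ witnesses the postcondition. However, (L2) fails for the least model of the precondition. So this triple needs cancel, and the finitary hypothesis cannot be dropped from Theorem 4.5.

## 5 Modelling Security

### 5.1 Noninterference

As in [1], $\mathsf{low}$ extracts the low entries of the log. The function $\mathsf{highIn}$ returns $v$ if the first entry is $(\mathsf{high},v)$, and $\bot$ otherwise. Fix a set $H\not\ni\bot$ of secret inputs, a function $\mathsf{decl}$ of the log, and a list $\vec x$ that includes all variables of $c$. Two states are *comparable* if they agree on $\mathsf{low}$ and $\vec x$ and have distinct values of $\mathsf{highIn}$, both in $H$.

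**Definition 5.1 ([1]).** $\mathrm{TINI}_{\mathsf{decl}}(c)$ holds if, for all runs $s_1\to s_1'$ and $s_2\to s_2'$ from comparable states with $\mathsf{decl}(s_1')=\mathsf{decl}(s_2')$, some run from $s_2$ ends in a state that agrees with $s_1'$ on $\mathsf{low}$ and $\mathsf{decl}$.

The specification in [1] uses the assertions

$$\mathsf{Pre}_{\tau,\vec v}=\big(\lceil\mathsf{low}=\tau\rceil*\lceil\vec x=\vec v\rceil*\lceil\mathsf{highIn}\in H\rceil*\mathsf{own}(\mathrm{log})\big)@\mathbf 1,$$

$$\mathsf{Post}=\exists X\neq\emptyset.\ \textstyle\bigoplus_{\delta\in X}\big(\lceil\mathsf{decl}=\delta\rceil*\mathsf{own}(\mathsf{low})*\mathsf{own}(\mathsf{highIn})\big).$$

The adequacy theorem of [1, §5.1] states that $\mathrm{TINI}_{\mathsf{decl}}(c)$ holds if and only if $\{\mathsf{Pre}_{\tau,\vec v}\}\,c\,\{\mathsf{Post}\}$ is valid for all $\tau,\vec v$. We strengthen it as follows.

**Theorem 5.2 (Adequacy for derivations).** For every program $c$, $\mathrm{TINI}_{\mathsf{decl}}(c)$ holds if and only if $\{\mathsf{Pre}_{\tau,\vec v}\}\,c\,\{\mathsf{Post}\}$ is derivable in the core for all $\tau,\vec v$.

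### 5.2 Termination-Sensitive Noninterference

Let $\mathrm{TSNI}_{\mathsf{decl}}(c)$ mean that $\mathrm{TINI}_{\mathsf{decl}}(c)$ holds and that, of any two comparable states, either both have a run or neither does. For constant $\mathsf{decl}$, this says that comparable states have the same set of low outputs.

**Theorem 5.3.** $\mathrm{TSNI}_{\mathsf{decl}}(c)$ holds if and only if, for all $\tau,\vec v$ and all nonempty $H'\subseteq H$, the core derives

$$\{\mathsf{Pre}_{\tau,\vec v}\wedge\mathsf{highIn}\mapsto H'\}\ c\ \{\mathsf{Post}\wedge\mathsf{highIn}\mapsto H'\}.$$

### 5.3 Bounded Deducibility

Fix $\vec v$ and a nonempty set $\Lambda_0$ of initial logs. Put

$$\mathsf{Init}(\Lambda_0)=(\lceil\vec x=\vec v\rceil\wedge\mathrm{log}\mapsto\Lambda_0)@\mathbf 1 .$$

Let $\mathrm{out}(\Lambda_0)$ be the set of final logs of runs from states with $\vec x=\vec v$ and log in $\Lambda_0$. We take these as the traces of the system.

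A bounded-deducibility policy [15] consists of functions $\mathsf{obs}$ and $\mathsf{sec}$ on traces, a trigger predicate $\mathsf{trig}$ on traces, and a relation $\mathsf B$ on secrets. It holds if, whenever $\lambda$ is a trace with $\neg\mathsf{trig}(\lambda)$ and $\mathsf B(\mathsf{sec}(\lambda),\sigma')$, some trace has observation $\mathsf{obs}(\lambda)$ and secret $\sigma'$.

In [1] this notion is approximated for the case where $\mathsf B$ is an equivalence. The following encoding is exact and assumes nothing about $\mathsf B$. Let $C_\sigma=\{\sigma\}\cup\{\sigma'\mid\mathsf B(\sigma,\sigma')\}$.

**Theorem 5.4.** The policy holds if and only if, for every $\sigma$, the core derives

$$[\mathsf{Init}(\Lambda_0)]\ c\ \Big[\big(\lceil\mathsf{sec}\ne\sigma\vee\mathsf{trig}\rceil\vee\mathbf 0\big)\ \oplus\ \big((\mathsf{own}(\mathsf{obs})*\mathsf{sec}\mapsto C_\sigma)\vee\mathbf 0\big)\Big].$$

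Thus all untriggered traces with secret $\sigma$ lie in one part, within which the observation is independent of a secret ranging over $C_\sigma$.

## 6 Incompleteness of the Original Rules

In this section all assertions are proper. Violet states its rules with a modality $\mathrm{wp}(c,Q)$, the weakest $P$ for which $\{P\}\,c\,\{Q\}$ is valid. The rules are listed and proved sound in [1, Appendix C]. Four structural rules apply to any command:

$$\mathrm{wp}(c,Q)\vdash\mathrm{wp}(c,Q')\ \text{ if }Q\vdash Q',\qquad\exists i.\,\mathrm{wp}(c,Q_i)\vdash\mathrm{wp}(c,\exists i.Q_i),$$

$$R*\mathrm{wp}(c,Q)\vdash\mathrm{wp}(c,R*Q),\qquad\mathrm{wp}(c,\lceil\varphi\rceil)\wedge\mathrm{wp}(c,Q)\vdash\mathrm{wp}(c,\lceil\varphi\rceil\wedge Q).$$

Two more exchange $\bigoplus$ with $\mathrm{wp}$. We grant them in a stronger form, which also subsumes the corresponding rules for triples. Provided $Q_v\vdash\lceil E=v\rceil$ for all $v\in X$,

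$$\textstyle\bigoplus_{v\in X}\mathrm{wp}(c,Q_v)\vdash\mathrm{wp}\big(c,\bigoplus_{v\in X}Q_v\big)\quad\text{if every state has a run of }c,\tag{swap}$$

$$\textstyle\bigoplus_{v\in X}\mathrm{wp}(c,Q_v)\vdash\mathrm{wp}\big(c,\ \exists\,\emptyset\ne X'\subseteq X.\ \bigoplus_{v\in X'}Q_v\big).\tag{weak swap}$$

The remaining rules are syntax-directed:

- axioms for $\mathsf{skip}$ and the atomic commands;
- $\mathrm{wp}(c_1,\mathrm{wp}(c_2,Q))\vdash\mathrm{wp}(c_1;c_2,Q)$;
- bind, and rules for conditionals whose precondition fixes the truth value of the guard;
- one rule for each kind of loop, whose premises are entailments and triples about the body.

A derivation may use these rules and any valid entailments, but may not unfold $\mathrm{wp}$. Its conclusion therefore holds for every family of assertions $W(c,Q)$ that satisfies the rules in place of $\mathrm{wp}$.

**Theorem 6.1 (Incompleteness).** Let $H=\{0,1\}$ and let $\mathsf{decl}$ be constant. The programs `forget` and `check` of Section 2 always terminate and satisfy TINI. Nevertheless:

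- (a) Violet derives no triple for `forget` with a satisfiable precondition.
- (b) Some triple $\{\mathsf{Pre}_{\tau,\vec v}\}\ \mathtt{check}\ \{\mathsf{Post}\}$ is not derivable in Violet. This remains true after inserting any number of $\mathsf{log!}$ commands with a fresh tag.

## 7 Related Work

**Program Logics over Sets of States.** Hyper Hoare Logic [4] and Outcome Logic [5] are relatively complete, and Total Outcome Logic [6] also tracks divergence. We take from the first two the induction on exact sets of states in Lemma B.1. Our null assertion and loop rule follow Outcome Logic. The triples of these logics do not preserve independent frames. Outcome Separation Logic [8] and Hyper Separation Logic [7] add frames, with separation meaning disjointness of heaps. For heaps, completeness of the frame rule was studied by Yang and O'Hearn [14].

**Separation as Independence.** The model, the assertions and the TINI specification are due to [1], which builds on PSL [9] and Bluebell [10]. Completeness is listed as a future direction in [9]. Jereb and Simpson [17] analyse the probabilistic frame rule, and Amaryllis [12] strengthens frame preservation so that it commutes with conditioning. The logic pcOL [11] uses precise postconditions to recover frame preservation, as borrow does. We know of no earlier completeness theorem for a program logic whose separating conjunction is independence.

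**Reachability and Team Semantics.** Condition (L2) asks for triples of Sufficient Incorrectness Logic [13], also called Lisbon triples. Theorem 4.5 thus reduces finitary Violet triples to these and ordinary partial correctness. Bounded deducibility is an inclusion dependency, and Theorem 5.4 is in the spirit of Galliani's translation of inclusion atoms into independence logic [16].

## Appendix A. Soundness

Fix a ghost set $G$ and a frame $f=(\mathcal F,r)$.

**Lemma A.1 (Splitting).** If $S\models_f\bigoplus_vP_v$, then $S=\bigcup_vS_v$ for some sets with $S_v\models_fP_v$.

*Proof.* Take $S_v=\emptyset$ for the omitted parts. If any parts remain, the resource $(\bigcup_v\mathcal A_v,p)$ describes $S$ under $f$, since it lies below one that does. Then $(\mathcal A_v,p)$ describes $S_v=S\cap\bigcup\mathcal A_v$ under $f$. ∎

**Lemma A.2 (Union).** If $S_i\models_f(E\mapsto Y_i)@p$ for all $i$, then $\bigcup_iS_i\models_f(E\mapsto\bigcup_iY_i)@p$.

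*Proof.* The set $S_i$ is empty exactly when $Y_i$ is, so discard these indices. If none remain, the claim is trivial. Otherwise $p\le\mathbf 1-r$, and we may choose witnesses $(\mathcal B_i,\mathbf 1-r)$.

For $y\in\bigcup_iY_i$, let $B_y$ be the union of all events of all $\mathcal B_i$ on which $E=y$. These sets are disjoint and $(\mathbf 1-r)$-closed, and they cover $\bigcup_iS_i$. Each contains an event of some $\mathcal B_i$, and so meets $S_i\cap F$ for every $F\in\mathcal F$. Hence $(\{B_y\}_y,\mathbf 1-r)$ is a witness. ∎

*Proof of Theorem 4.2.* Rules null, cons, exists, skip, seq, if and repeat follow directly from Definition 4.1. In bind, $e=v$ holds throughout $S$, so both commands have the same image. Rule merge follows from Lemmas A.1 and A.2.

*Axioms.* The frame has permission 0 on the updated component, so its events are closed under the update. For $\mathsf{rnd}(X)$ with $X\ne\emptyset$, the image is therefore described by the events $\{x=v\}$, $v\in X$, with permission $\mathbf 1_x$. For $X=\emptyset$ the image is empty. For assignment and logging, use the single event $\{x=v\}$ or $\{\mathrm{log}=\tau v\}$.

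*Rule frame.* If $S=\emptyset$, then $P$ has the null model, and so does $Q$ by the premise. Otherwise some $a_1\cdot a_2$ with $a_1\models P$ and $a_2\models R$ describes $S$ under $f$. By (1), $a_1$ describes $S$ under $a_2\cdot f$. So either $[\![c]\!]S$ is empty and $\emptyset\models Q$, or some $b\models Q$ describes it under $a_2\cdot f$. In the latter case, $b\cdot a_2$ is defined and describes it under $f$.

*Rule while.* Let $S_0\models_fI_0$ and $S_{n+1}=[\![c]\!](S_n\cap\{e\ne0\})$. Suppose $S_n\models_fI_n$. Lemma A.1 splits $S_n$ into sets satisfying $T_n$ and $D_n$. The premises on $e$ force these sets to be $S_n\cap\{e\ne0\}$ and $S_n\cap\{e=0\}$. Hence $S_{n+1}\models_fI_{n+1}$ and $S_n\cap\{e=0\}\models_f(E\mapsto Y_n)@p$. The image of the loop is $\bigcup_n(S_n\cap\{e=0\})$, so Lemma A.2 applies.

*Rule borrow.* Let $a\models P$ describe $S$ under $f$. Then $r\le\mathbf 1-p$, and $\varphi$ holds on $S$.

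For $F\in\mathcal F$, put $S_F=S\cap F$ and let $\bar S_F$ be its projection to states. By (1), $a\preceq d(\bar S_F)$. So $S_F\models_\varepsilon P\wedge\mathsf{Full}$, and therefore $[\![c]\!]S_F\models_\varepsilon Q$. If $Q=\mathbf 0$, all these images are empty and we are done. Otherwise each $[\![c]\!]S_F$ lies in $\bigcup\mathcal B$ and meets every $B\in\mathcal B$.

The last premise, applied to singletons, shows that runs from $S$ preserve $Z_p$. They therefore preserve every component on which $r>0$, and they only extend the log. Since $F$ is $r$-closed, $[\![c]\!]S_F\subseteq F$. Thus $(\mathcal B,p)$ describes $[\![c]\!]S=\bigcup_F[\![c]\!]S_F$ under $f$.

*Rule cancel.* Here $|G|=1$, so $f$ is a resource and we may take $R={\uparrow}f$. If $a\models P$ describes $S$ under $f$, then $a\cdot f\preceq d(S)$. Hence $S\models_\varepsilon(P*R)\wedge\mathsf{Full}$, and the premise gives $[\![c]\!]S\models_\varepsilon Q*R$. Either the image is empty and $\emptyset\models Q$, or some $b\cdot f$ with $b\models Q$ describes it under $\varepsilon$. In both cases $[\![c]\!]S\models_fQ$. ∎

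## Appendix B. Completeness

Let $V$ be a set of variables that includes those of $c$. Let $\pi:\mathrm{State}\to\mathrm{State}_V$ forget the other variables, so that $c$ also acts on $\mathrm{State}_V$. For $U\subseteq\mathrm{State}_V$, put $\langle U\rangle=(\pi\mapsto U)@\mathbf 1$.

**Lemma B.1 (Exact triples).** The core derives $[\langle U\rangle]\,c\,[\langle[\![c]\!]U\rangle]$ for every $U$.

*Proof.* We use induction on $c$. If $U=\emptyset$, apply null.

For $\mathsf{while}\ e\ \mathsf{do}\ c'$, let $U_0=U$ and $U_{n+1}=[\![c']\!](U_n\cap\{e\ne0\})$. Apply while with $E=\pi$, $p=\mathbf 1$ and

$$I_n=\langle U_n\rangle,\quad T_n=\langle U_n\cap\{e\ne0\}\rangle,\quad Y_n=U_n\cap\{e=0\},\quad D_n=\langle Y_n\rangle.$$

The entailment $I_n\vdash T_n\oplus D_n$ holds by grouping events according to the guard. The triples for $c'$ come from the induction hypothesis.

For any other command, grouping events by the value of $\pi$ gives $\langle U\rangle\vdash\bigoplus_{u\in U}\langle\{u\}\rangle$. By merge we may assume $U=\{u\}$. Rule bind then replaces the expression of the command, if there is one, by its value at $u$. The cases of $\mathsf{skip}$, sequencing, $\mathsf{if}$ and $\mathsf{repeat}$ follow from their rules and the induction hypothesis.

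For an atomic command that updates the component $y$, let

$$R=\lceil\pi\text{ agrees with }u\text{ outside }y\rceil@(\mathbf 1-\mathbf 1_y).$$

Let $P_0$ and $Q_0$ be the pre- and postcondition of its axiom, taking $\tau$ to be the log of $u$. The least models of $P_0$ and $R$ each have one event, and their product lies below every model of $\langle\{u\}\rangle$. So $\langle\{u\}\rangle\vdash P_0*R$.

A resource satisfying $Q_0*R$ has permission $\mathbf 1$ and satisfies both conjuncts, so it satisfies $\langle[\![c]\!]\{u\}\rangle$. For $\mathsf{rnd}(\emptyset)$, both assertions are $\mathbf 0$. Rules frame and cons finish the proof. ∎

**Lemma B.2.** Suppose $P\vdash\mathsf{Full}$, and $[\![c]\!]S\models_\varepsilon Q$ whenever $d(S)\models P$. Then the core derives $[P]\,c\,[Q]$.

*Proof.* Take $V=\mathrm{Var}$. The only model of $\langle S\rangle$ is $d(S)$, or the null model if $S$ is empty. So $P$ is the union of the $\langle S\rangle$ with $d(S)\models P$. For each such $S$, the hypothesis and upward closure give $\langle[\![c]\!]S\rangle\vdash Q$. Apply Lemma B.1, cons and exists. ∎

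*Proof of Theorem 4.3.* Derivable triples are valid by Theorem 4.2. Conversely, let $[P]\,c\,[Q]$ be valid. If $P$ has the null model then so does $Q$, and null and cons derive $[\mathbf 0]\,c\,[Q]$. By exists we may therefore assume that $P$ is proper.

Since frame is sound, $[P*R]\,c\,[Q*R]$ is valid for every proper $R$. Lemma B.2 then derives every premise of cancel. ∎

**Lemma B.3 (A testing frame).** Let $a=(\mathcal A,p)\models P$. Suppose that either

- (i) $[P]\,c\,[Q]$ is $G$-valid for all $G$, or
- (ii) $[P]\,c\,[Q]$ is valid and $p$ has finite support.

Then $a$ is local for $c$ and $Q$.

*Proof.* If there is no run from $\bigcup\mathcal A$, validity for this set under $\varepsilon$ gives $\emptyset\models Q$. Assume there is one.

In case (i), let $V=\mathrm{Var}$. In case (ii), let $V$ be a finite set containing the variables of $c$ and those of positive permission. Events of resources with permission at most $p$ ignore the variables outside $V$, so we regard them as subsets of $\mathrm{State}_V$. Let $Z$ be the tuple of components in $V\cup\{\mathrm{log}\}$ on which $p<1$. Put

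$$\mathcal R=\{U\subseteq\textstyle\bigcup\mathcal A\mid U\text{ meets every event of }\mathcal A\},\qquad G_0=\mathcal R\times Z(\mathrm{State}_V).$$

In case (i), use $G_0$ as the ghost set. In case (ii), $\mathrm{State}_V$ is countable, so $|G_0|\le2^{\aleph_0}$. We can therefore embed $G_0$ in the set of valuations of the infinitely many variables outside $V$. These variables act as a ghost: $c$ neither reads nor writes them, and $\mathbf 1-p$ equals 1 on them. In both cases we write the relevant states as pairs $(u,g)$ with $u\in\mathrm{State}_V$ and $g\in G_0$.

Define

$$F_U=\{(u,(U,Z(u)))\mid u\in\mathrm{State}_V\},\qquad S=\{(u,(U,Z(u)))\mid U\in\mathcal R,\ u\in U\}.$$

The sets $F_U$ are disjoint and nonempty. They are $(\mathbf 1-p)$-closed, because membership depends only on the ghost and on $Z$. So $f=(\{F_U\}_{U\in\mathcal R},\mathbf 1-p)$ is a frame, and $a$ describes $S$ under it.

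Since $\bigcup\mathcal A\in\mathcal R$, the set $[\![c]\!]S$ is nonempty. Some model of $Q$ therefore describes it under $f$. Raising its permission, we may take this model to be $(\mathcal B,p)$.

For (L1), take a run $u\to u'$ with $u\in\bigcup\mathcal A$, and let $U=\bigcup\mathcal A$. Then $(u',(U,Z(u)))\in[\![c]\!]S$. This state lies in $\bigcup\mathcal B$ and in an event of $f$. Hence $u'\in\bigcup\mathcal B$ and $Z(u')=Z(u)$. The variables outside $V$ are unchanged, so $Z_p$ is preserved.

Suppose (L2) fails for some $B$. Choose in each $A\in\mathcal A$ a state $u_A$ with no run into $B$. Then $U=\{u_A\mid A\in\mathcal A\}$ belongs to $\mathcal R$. By (1), $[\![c]\!]S$ meets $B\cap F_U$. Runs preserve the ghost, so a run ending there starts from some $u_A$. This contradicts the choice of $u_A$. ∎

**Lemma B.4.** If $a=(\mathcal A,p)$ is local for $c$ and $Q$, then $[{\uparrow}a]\,c\,[Q]$ is derivable without cancel.

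*Proof.* Let $Q_0$ be $\mathbf 0$ in the first case of Definition 4.4 and ${\uparrow}(\mathcal B,p)$ in the second, so that $Q_0\vdash Q$. Let $\varphi$ be membership in $\bigcup\mathcal A$. Then ${\uparrow}a\vdash\lceil\varphi\rceil@p$. We derive the other premises of borrow by Lemma B.2.

If $d(S)\succeq a$, then $S$ lies in $\bigcup\mathcal A$ and meets every event. In the first case, $[\![c]\!]S$ is empty. In the second, it lies in $\bigcup\mathcal B$ by (L1) and meets every event of $\mathcal B$ by (L2). Either way, $[\![c]\!]S\models_\varepsilon Q_0$.

If $\varphi\wedge Z_p=z$ holds on $S$, then $[\![c]\!]S$ is empty or, by (L1), satisfies $Z_p=z$ throughout. This gives the last premise. Apply borrow and cons. ∎

*Proof of Theorem 4.5.* Theorem 4.2 gives (a)⇒(b), and Lemma B.3(i) gives (b)⇒(c). Since $P$ is the union of the ${\uparrow}a$ with $a\models P$, Lemma B.4 and exists give (c)⇒(a). Clearly (b)⇒(d).

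If $P$ is finitary, it is already the union of the ${\uparrow}a$ over its models with finitely supported permission. Lemmas B.3(ii) and B.4 then give (d)⇒(a). ∎

## Appendix C. Modelling Correspondence

Lemma B.1 with $V=\vec x$, followed by cons, shows that the core derives

$$[\mathsf{Init}(\Lambda_0)]\ c\ [(\mathrm{log}\mapsto\mathrm{out}(\Lambda_0))@\mathbf 1].\tag{2}$$

**Lemma C.1 (Rectangles).** Suppose that $(E_1,E_2)$ is constant on each event of $(\mathcal A,\mathbf 1)$ and has image $X\times Y$ on $\bigcup\mathcal A$, and that $\varphi$ holds on $\bigcup\mathcal A$. Then $(\mathcal A,\mathbf 1)\models\lceil\varphi\rceil*E_1\mapsto X*E_2\mapsto Y$.

Conversely, if $S\models_\varepsilon E_1\mapsto X*E_2\mapsto Y$ with $X,Y$ nonempty, then $(E_1,E_2)(S)=X\times Y$.

*Proof.* Take three resources, each with permission $1/3$ on every component. Their events are the set where $\varphi$ holds, the sets $E_1^{-1}(x)$ for $x\in X$, and the sets $E_2^{-1}(y)$ for $y\in Y$. Every triple intersection contains an event of $\mathcal A$, and every event of $\mathcal A$ lies in one. So their product is defined and lies below $(\mathcal A,\mathbf 1)$.

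For the converse, a product of models of the two atoms describes $S$. Now apply (1). ∎

*Proof of Theorem 5.2.* Derivable triples are valid, so they imply TINI by the adequacy theorem of [1].

Conversely, assume TINI. Every model of $\mathsf{Pre}_{\tau,\vec v}$ satisfies $\mathsf{Init}(\Lambda_0)$, where $\Lambda_0$ is its set of possible logs. These logs have $\mathsf{low}=\tau$ and $\mathsf{highIn}\in H$. They are nonempty sequences, so runs preserve $\mathsf{highIn}$.

Let $\Lambda=\mathrm{out}(\Lambda_0)$. By (2), exists and cons, it suffices to prove $(\mathrm{log}\mapsto\Lambda)@\mathbf 1\vdash\mathsf{Post}\vee\mathbf 0$. This is clear if $\Lambda$ is empty.

Otherwise, take $\lambda_1,\lambda_2\in\Lambda$ with the same value $\delta$ of $\mathsf{decl}$. We claim that some $\lambda\in\Lambda$ has

$$\mathsf{decl}(\lambda)=\delta,\qquad\mathsf{low}(\lambda)=\mathsf{low}(\lambda_1),\qquad\mathsf{highIn}(\lambda)=\mathsf{highIn}(\lambda_2).$$

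If the two secrets agree, take $\lambda_1$. If they differ, the initial states are comparable, and TINI supplies $\lambda$.

So $(\mathsf{low},\mathsf{highIn})$ has a product as its image on each level set of $\mathsf{decl}$ in $\Lambda$. Group the events of a model by $\mathsf{decl}$ and apply Lemma C.1 to each group. ∎

*Proof of Theorem 5.3.* Assume TSNI and repeat the previous proof, now with $\mathsf{highIn}(\Lambda_0)=H'$. If $\Lambda\ne\emptyset$, some initial state has a run. Every initial state with a different secret is comparable to it and so also has a run. Hence $\mathsf{highIn}(\Lambda)=H'$, which gives the extra conjunct.

Conversely, suppose the triples are derivable and hence valid. Every model of $\mathsf{Pre}_{\tau,\vec v}$ satisfies $\mathsf{highIn}\mapsto H'$ for some $H'$, so TINI holds by [1].

Let $s_1,s_2$ be comparable, with secrets $h_1,h_2$. Then $d(\{s_1,s_2\})$ satisfies the precondition for their common $\tau,\vec v$ and $H'=\{h_1,h_2\}$, giving permission $1/4$ to each of the four separated conjuncts. If either state has a run, both secrets occur among the final states. Since runs preserve $\mathsf{highIn}$, both states have a run. ∎

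*Proof of Theorem 5.4.* Assume the policy holds. Let $\Lambda=\mathrm{out}(\Lambda_0)$ and

$$O=\{\mathsf{obs}(\lambda)\mid\lambda\in\Lambda,\ \mathsf{sec}(\lambda)=\sigma,\ \neg\mathsf{trig}(\lambda)\},$$

$$\Lambda_1=\{\lambda\in\Lambda\mid\mathsf{obs}(\lambda)\in O,\ \mathsf{sec}(\lambda)\in C_\sigma\}.$$

The policy gives $(\mathsf{obs},\mathsf{sec})(\Lambda_1)=O\times C_\sigma$. Every trace outside $\Lambda_1$ satisfies $\mathsf{sec}\ne\sigma\vee\mathsf{trig}$. Split the events of a model of $(\mathrm{log}\mapsto\Lambda)@\mathbf 1$ according to membership in $\Lambda_1$, omitting empty parts. By Lemma C.1 the postcondition holds, so (2) and cons derive the triple.

Conversely, apply validity under $\varepsilon$ to the set of all states with $\vec x=\vec v$ and log in $\Lambda_0$. Lemma A.1 splits its image into two parts. An untriggered final state with secret $\sigma$ must lie in the second. By Lemma C.1, that part contains a state with the same observation and secret $\sigma'$, for every $\sigma'\in C_\sigma$. ∎

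## Appendix D. Incompleteness

We first check that $\mathrm{wp}$ satisfies the strengthened swap rules. Split $S$ by Lemma A.1, and let $X'$ index the parts with nonempty image. Choose models of $Q_v$ with permission $\mathbf 1-r$ that describe these images. The expression $E$ makes them disjoint, so their union describes $[\![c]\!]S$. If every state has a run, then $X'=X$.

*Proof of Theorem 6.1.* The program `forget` leaves the log unchanged. From any state, `check` appends the low entry 0 or 1, and both are possible. So both programs satisfy TINI.

**(a)** Let $c_0$ be the conditional in `forget`. A set *clashes* if it contains $s[x\mapsto0]$ and $s[x\mapsto1]$ for some $s$. Let $N$ hold of $(\mathcal A,p)$ when $\bigcup\mathcal A$ does not clash. This property is upward closed. Define

$$W(c_0,Q)=\mathrm{wp}(c_0,Q)\wedge N,\qquad W(\mathtt{forget},Q)=\mathsf{False},$$

and let $W=\mathrm{wp}$ on all other commands. We show that $W$ satisfies the rules.

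We have $W\vdash\mathrm{wp}$, and $\mathrm{wp}$ occurs only positively in the hypotheses of the rules. So it suffices to check the conjunct $N$ in conclusions about $c_0$, and the conclusions about `forget`.

For $c_0$, the left-hand sides of the first four structural rules entail $N$. Rule bind and the rules for conditionals fix the truth value of $x$, which excludes a clash.

For the swap rules, suppose a model of $\bigoplus_vW(c_0,Q_v)$ clashes. Then $s[x\mapsto0]$ lies in some part $v$ and $s[x\mapsto1]$ in some part $w$. Both states run to $s[x\mapsto0]$. Applying $\mathrm{wp}(c_0,Q_v)$ and $\mathrm{wp}(c_0,Q_w)$ under $\varepsilon$ gives $v=E(s[x\mapsto0])=w$. This contradicts $N$ in part $v$.

For `forget`, the structural rules have unsatisfiable left-hand sides. The only other applicable rule is sequencing, whose left-hand side is $\mathrm{wp}(x:=\mathsf{rnd}(\{0,1\}),W(c_0,Q))$. It too is unsatisfiable, because the image of any nonempty set under this assignment clashes.

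Thus every derivable triple for `forget` has a precondition that entails $\mathsf{False}$.

**(b)** Let $c_*$ be `check`, with or without inserted logging commands, and let $L$ be its loop. Let $\mathcal C$ be the least set that contains $c_*$ and is closed under subcommands and under replacing $K[e]$ by $K[v]$. For $c\in\mathcal C$, let $c^\circ$ be $c$ with the guard of $L$ replaced by 1. Define

$$W(c,Q)=\begin{cases}\mathrm{wp}(c^\circ,Q)&c\in\mathcal C,\\ \mathsf{True}&\text{otherwise.}\end{cases}$$

Rules whose conclusion concerns a command outside $\mathcal C$ hold trivially. So does the loop rule for $L$, since $L^\circ$ has no runs. Every other rule instance about $c\in\mathcal C$ has its hypotheses in $\mathcal C$ and becomes an instance of the same rule about $c^\circ$.

It remains to check the side condition of swap: if every state has a run of $c$, then every state has a run of $c^\circ$. If $c$ does not contain $L$, then $c^\circ=c$. Otherwise there are three cases.

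- If $c$ contains the $\mathsf{rnd}$ command, then choosing $y=\mathtt{bit}$ gives a run of $c^\circ$ from every state.
- If $c$ is the conditional with its guard replaced by a nonzero value, then $c^\circ$ never reaches the loop.
- In all other cases, $c$ has no run from a state with $y=2$, so the side condition does not hold for $c$.

Hence $W$ satisfies all the rules, and every triple derivable for $c_*$ is valid for $c_*^\circ$. But the only low output of $c_*^\circ$ is the secret bit, so $c_*^\circ$ violates TINI. By the adequacy theorem of [1], some triple $\{\mathsf{Pre}_{\tau,\vec v}\}\,c_*^\circ\,\{\mathsf{Post}\}$ is invalid. The corresponding triple for $c_*$ is therefore not derivable. ∎
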